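\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\allowdisplaybreaks

\title{A sharp threshold for the curse of dimensionality in semilinear parabolic PDEs with fractional Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that semilinear parabolic PDEs on $\R^d$, with a fractional Laplacian of order $\alpha$ and a nonlinearity in $(u,\nabla u)$, can be solved without the curse of dimensionality if and only if $\alpha\geq 1$. For $\alpha\geq1$, including the critical order $\alpha=1$, a multilevel random tree computes a value of the solution with error $\eps$ at a cost polynomial in $d$ and $1/\eps$, on any time horizon. When the terminal condition has a Lipschitz gradient, $O(d\eps^{-2-\delta})$ evaluations of the data suffice. For $\alpha<1$, every randomized algorithm needs exponentially many evaluations in $d$ to reach an accuracy that is polynomially small in $d$. This remains true when any given number of spatial derivatives of the data are bounded uniformly in $d$. For general Bernstein functions of the Laplacian, the threshold is located up to a logarithmic factor.
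\end{abstract}

\section{Introduction}

Nonlinear equations with a fractional Laplacian arise in the control of systems subject to jumps, where the dimension is the number of state variables and is often large. Grids cannot be used in that regime, and the main reason to look for probabilistic methods is the hope that their cost grows only polynomially with the dimension.

One such method goes back to the branching diffusions of Skorokhod (1964) and McKean (1975). Gradient nonlinearities were included by Henry-Labord\`ere et al.\ (2019). Penent and Privault (2021) extended the construction to the operators $-\eta(-\Delta/2)$, with $\eta$ a Bernstein function. They obtained a tree representation on short time intervals under the condition
\begin{equation}\label{PP}
\int_1^\infty\frac{d\lambda}{\sqrt\lambda\,\eta(\lambda)}<\infty,
\end{equation}
which for the fractional Laplacian means $\alpha>1$. Avoiding the curse of dimensionality is one of their motivations, although they do not estimate the cost.

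Polynomial cost bounds come from the multilevel Picard method of E et al.\ (2021) and Hutzenthaler et al.\ (2020). Neufeld and Wu (2022) treated equations with jumps and no gradient nonlinearity. Hutzenthaler, Jentzen and Kruse (2022) treated heat equations whose nonlinearity is Lipschitz in the gradient for the maximum norm. The Euclidean norm, which is the natural one in control theory, is harder, as shown by Hutzenthaler and Nguyen (2025). It was handled recently by Beretti et al.\ (2026), whose Theorem~1.1 gives the cost $O(d^2\eps^{-7})$ for heat equations with Lipschitz initial data and nonlinearities having a Lipschitz gradient. These methods treat the nonlinearity as a lower order term, which is no longer possible when $\alpha\leq1$.

In this paper we decide for which orders $\alpha$ a method of polynomial cost exists. We consider
\begin{equation}\label{pde}
\begin{cases}
\partial_tu(t,x)-\eta(-\Delta/2)u(t,x)+f\big(t,x,u(t,x),\nabla u(t,x)\big)=0,\\
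u(T,x)=\phi(x),\qquad (t,x)\in[0,T]\times\R^d,
\end{cases}
\end{equation}
where $f=f(t,x,y,z)$. The choice $\eta(\lambda)=(2\lambda)^{\alpha/2}$ gives $\Delta_\alpha=-(-\Delta)^{\alpha/2}$. Solutions are understood as vanishing viscosity limits, see Lemma~\ref{basic}. Vectors carry the Euclidean norm and derivatives carry the associated operator norms. For $k\geq1$ we set
$$\|h\|_k:=\max\big(\|h\|_\infty,\Lip h,\Lip Dh,\ldots,\Lip D^{k-1}h\big).$$

\medskip\noindent{\bf Assumption ($A_k$):} {\em We have $\|\phi\|_k\leq L$ and $\|f(t,\cdot)\|_{\max(k,2)}\leq L$ for $t\in[0,T]$, and $t\mapsto f(t,\cdot)$ is piecewise continuous for the uniform norm.}

\medskip
A polynomial nonlinearity is brought into this class by a cut-off, as long as $(u,\nabla u)$ stays bounded. When $f$ does not depend on $u$, Lemma~\ref{basic} gives such a bound on every horizon for Hamilton--Jacobi equations like $f=|\nabla u|^2$.

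An algorithm evaluates $f$ and $\phi$ at points which it may choose randomly and adaptively. Given $\eta$, $L$ and $T$, let $\mathcal N_k(\eps,d)$ be the smallest worst-case expected number of evaluations needed to approximate $u(0,0)$ with root mean square error at most $\eps$, for all data satisfying ($A_k$). As in Novak and Wo\'zniakowski (2008), the problem is \emph{polynomially tractable} if $\mathcal N_k(\eps,d)\leq C(d/\eps)^C$ for some $C$, all $d$ and all $\eps\in(0,1)$.

\begin{theorem}\label{upper}
Let $L,T,\delta>0$ and $k\geq1$, and suppose that
\begin{equation}\label{kappa}
\kappa_*:=\liminf_{\lambda\to\infty}\frac{\eta(\lambda)}{\sqrt\lambda}>0.
\end{equation}
There are constants $C$ and $q$, independent of $d$ and $\eps\in(0,1)$, such that under Assumption~($A_k$) the random tree of Section~\ref{s2} approximates $u(0,0)$ with root mean square error at most $\eps$, using in expectation
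$$Cd\,\eps^{-q}\ \text{ evaluations of $f$ and $\phi$}\quad\text{and}\quad Cd^2\eps^{-q}\ \text{ other operations.}$$
One can take $q=2+\delta$ if $k\geq2$, or if $\kappa_*=\infty$.
\end{theorem}

The other operations are arithmetic operations, comparisons, and draws of a scalar Gaussian, uniform or exponential variable or of an increment of the subordinator. Condition \eqref{PP} implies $\kappa_*=\infty$, because its integral over $[\lambda/4,\lambda]$ is at least $\sqrt\lambda/\eta(\lambda)$. The critical case $\alpha=1$ satisfies \eqref{kappa} but not \eqref{PP}. The exponent $2$ cannot be lowered uniformly in $d$, even for $f=0$, by the bounds of Bakhvalov (1959) for integration.

The next result shows that below the critical order the obstruction applies to all algorithms, and that spatial smoothness of the data does not remove it.

\begin{theorem}\label{lower}
\begin{enumerate}[i)]
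\item For any Bernstein function $\eta$ and any $L,T>0$ there is $c>0$ such that
$$\mathcal N_1(\eps,d)\geq2^{m-1}\quad\text{whenever}\quad \eps\leq c,\quad 1\leq m\leq d,\quad \eps\,\eta(m/\eps^2)\leq c.$$
This holds already for one fixed nonlinearity, a truncation of a multiple of $|\nabla u|^2$.
\item Let $\eta(\lambda)=(2\lambda)^{\alpha/2}$ with $\alpha\in(0,1)$. For every $k\geq1$ and $T>0$ there are $L_0,c>0$ such that, for $L\geq L_0$,
$$\mathcal N_k(\eps,d)\geq 2^{c\min(d,\,\eps^{-c})},\qquad d\geq1/c,\quad\eps\leq c.$$
\end{enumerate}
\end{theorem}

For $\Delta_\alpha$ with $\alpha<1$, part i) applies with $m$ of the order of $\min(d,\eps^{-2(1-\alpha)/\alpha})$. In part ii) the restriction $L\geq L_0$ is necessary, see Remark~\ref{small}. Together, the two theorems give the following dichotomy.

\begin{corollary}
Let $\alpha\in(0,2]$ and $k\geq1$. The PDE \eqref{pde} with the fractional Laplacian $\Delta_\alpha$ is polynomially tractable under Assumption~($A_k$) for all $L,T>0$ if and only if $\alpha\geq1$.
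\end{corollary}

In fixed dimension, $\alpha=1$ is known to be the threshold for regularity, see Droniou and Imbert (2006), Alibaud et al.\ (2007), Kiselev et al.\ (2008) and Silvestre (2011). The results above require more in both directions. The upper bound needs a second derivative estimate that does not depend on $d$. For the lower bound a singularity is not enough, since a Lipschitz solution with a few kinks may be easy to compute. We show that one conical singularity, formed from smooth data in two coordinates, can be reopened and refocused many times. Each refocusing offers a free binary choice, and the remaining coordinates record these choices.

Several ideas are borrowed. Like Beretti et al.\ (2026), we work with the quasilinear system solved by $(u,\nabla u)$. We apply the multilevel Picard principle to its characteristics, in the spirit of the Markovian iteration of Bender and Zhang (2008) and of the McKean--Vlasov scheme of Hutzenthaler, Kruse and Nguyen (2022). The regularity estimate combines the moduli of continuity of Kiselev et al.\ (2007) and Kiselev (2011) with the reflection coupling of subordinated Brownian motions, see B\"ottcher et al.\ (2011). The splitting of the gradient in Section~\ref{s5} is inspired by games with incomplete information (Aumann and Maschler, 1995; Cardaliaguet and Rainer, 2009) and by the games of Kohn and Serfaty (2006).

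We proceed as follows. Section~\ref{s2} constructs the random trees and estimates their error and cost. Section~\ref{s3} contains the regularity estimate and the proof of Theorem~\ref{upper}. Part i) of Theorem~\ref{lower} is proved in Section~\ref{s4}, which also lists examples, and part ii) is proved in Section~\ref{s5}.

\subsubsection*{Bernstein functions and subordinators}

Throughout,
$$\eta(\lambda)=b_0\lambda+\int_0^\infty(1-e^{-\lambda s})\,\nu(ds)$$
is the Laplace exponent of a subordinator $S$. Given an independent standard Brownian motion $B$ in $\R^d$, the process $Z_t:=B_{S_t}$ has generator
\begin{equation}\label{gen}
Ah:=-\eta(-\Delta/2)h=\frac{b_0}2\Delta h+\int_0^\infty\big(\E[h(\cdot+B_s)]-h\big)\,\nu(ds).
\end{equation}
Any $m$ coordinates of $Z$ form the corresponding process in $\R^m$. Since $\min(1,x)\leq2(1-e^{-x})$, we have
\begin{equation}\label{tail}
\P(|Z_t|>r)\leq\E[\min(1,dS_t/r^2)]\leq2t\,\eta(d/r^2),\qquad r>0.
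\end{equation}
For $\sigma>0$, we write $A^\sigma=A+\sigma^2\Delta/2$ and $Z^\sigma$ for the objects associated with $\eta(\lambda)+\sigma^2\lambda$.

\subsubsection*{Vanishing viscosity solutions}

Call the data \emph{smooth} if they satisfy ($A_1$) and each of their derivatives in the variables other than $t$ exists and is bounded. The semigroup of $A^\sigma$ maps bounded functions to Lipschitz functions with norm at most $1/(\sigma\sqrt t)$. The usual fixed point argument in Duhamel's formula therefore shows that, for smooth data, \eqref{pde} with $A^\sigma$ in place of $A$ has a unique classical solution $u[\sigma,f,\phi]$. As a function of $t$, it is continuous and piecewise $C^1$ with values in every space $C_b^j(\R^d)$.

We apply the maximum principle in the backward time $\tau$, with the following convention. If $m(\tau)$ is the spatial supremum of an expression built from such functions, then $m$ is locally Lipschitz. For almost every $\tau$, its derivative is the limit of the time derivative of the expression along any maximizing sequence. Translate the functions along this sequence and extract limits in $C^j_{\rm loc}$. The limit attains the supremum, and the terms involving $A^\sigma$ converge by dominated convergence. We may thus compute as if all suprema were attained.

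\begin{lemma}\label{basic}
Let $u=u[\sigma,f,\phi]$ and $u'=u[\sigma',f',\phi']$, with smooth data.
\begin{enumerate}[a)]
\item We have $|(u,\nabla u)|\leq R:=2L(1+T)e^{LT}$. If $f$ does not depend on $y$, then $|\nabla u|\leq\Lip\phi+\int_0^T\Lip_xf(t,\cdot)\,dt$.
\item If $\sigma=\sigma'$, $f\geq f'$ and $\phi\geq\phi'$, then $u\geq u'$.
\item For some $C$ depending only on $L$ and $T$,
$$\|u-u'\|_\infty\leq C\Big(\|\phi-\phi'\|_\infty+\int_0^T\|f(t,\cdot)-f'(t,\cdot)\|_\infty\,dt+(\sigma+\sigma')\sqrt d\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Parts a) and b) follow from the maximum principle and Gronwall's lemma, applied to $\pm u$, to the directional derivatives of $u$, and to $u'-u$. For c), let
$$m(\tau):=\sup_{x,x'}\Big(u(x)-u'(x')-\frac{|x-x'|^2}{2h}\Big).$$
At a maximum we have $\nabla u(x)=\nabla u'(x')=(x-x')/h$, hence $|x-x'|\leq Rh$. We also have $Au(x)\leq Au'(x')$, $\Delta u(x)\leq d/h$ and $-\Delta u'(x')\leq d/h$. Therefore
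$$m'\leq L|m|+\|f-f'\|_\infty+Ch+(\sigma^2+\sigma'^2)d/(2h),\qquad m(0)\leq\|\phi-\phi'\|_\infty+Ch.$$
Take $h=(\sigma+\sigma')\sqrt d$, and then exchange $u$ and $u'$.
\end{proof}

Let $f^\sigma$ and $\phi^\sigma$ denote the convolutions of $f(t,\cdot)$ and $\phi$ with centered Gaussian laws of covariance $\sigma^2I$. They are smooth, they inherit ($A_k$), and they lie within $L\sigma\sqrt{2d+1}$ of $f$ and $\phi$. By c), $u[\sigma,f^\sigma,\phi^\sigma]$ converges uniformly as $\sigma\to0$, and its limit is what we call the solution of \eqref{pde}. Any other smooth approximation of the data with bounded $L$ gives the same limit. It is the usual viscosity solution, see Barles and Imbert (2008), but we shall not use this fact.

\section{Random trees with multilevel branches}\label{s2}

Let $0<\eps<\min(1,T)$ and $\sigma:=\eps/\sqrt d$. Put $T':=T$ if $k\geq2$, and $T':=T-\eps$ if $k=1$. The function $\tilde u:=u[\sigma,f^\sigma\mathbf 1_{[0,T']},\phi^\sigma]$ satisfies
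\begin{equation}\label{bias}
\|\tilde u-u\|_\infty\leq C\eps
\end{equation}
by Lemma~\ref{basic}. The field $v:=(\tilde u,\nabla\tilde u)$ takes values in the closed ball $\mathcal B$ of radius $R$ in $\R^{1+d}$, and solves
\begin{equation}\label{system}
\partial_tv+A^\sigma v+\big(b(t,x,v)\cdot\nabla\big)v+g(t,x,v)=0.
\end{equation}
Here $b=0$ and $g=0$ for $t>T'$, while for $t\leq T'$ and $w=(y,z)\in\mathcal B$,
\begin{equation}\label{bg}
b(t,x,w):=\nabla_zf^\sigma,\qquad g(t,x,w):=\big(f^\sigma-z\cdot\nabla_zf^\sigma,\ \nabla_xf^\sigma+z\,\partial_yf^\sigma\big).
\end{equation}
We write $F:=(b,g)$. It can be sampled from values of $f$ by a two-point estimator, as in Shamir (2017).

\begin{lemma}\label{oracle}
There is $\Lambda\geq R+1$, depending only on $L$ and $T$, with the following property. Using $O(d)$ evaluations and $O(d^2)$ operations, one can sample random variables $\widehat\psi(x)$ and $\widehat F(t,x,w)$ with means $v(T',x)$ and $F(t,x,w)$. Their $L^2$ norms are at most $\Lambda$, and
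$$\|\widehat F(t,x,w)-\widehat F(t,x',w')\|_{L^2}\leq\Lambda(|x-x'|+|w-w'|),\qquad w,w'\in\mathcal B.$$
\end{lemma}

\begin{proof}
For $h:\R^m\to\R$ and independent standard Gaussian vectors $G_1,\ldots,G_m$, set
$$\Theta(G):=\frac{h(\xi+\sigma G)-h(\xi-\sigma G)}{2\sigma},\qquad\mathcal Jh(\xi):=\frac1m\sum_{j=1}^m\big(h(\xi+\sigma G_j),\Theta(G_j)G_j\big).$$
Then $\E[\mathcal Jh]=(h^\sigma,\nabla h^\sigma)$. The function $\Theta$ is odd and $\Lip\Theta\leq\Lip h$. The Gaussian Poincar\'e inequality, applied to $\Theta$ and $\Theta^2$, gives $\E[\Theta^4]\leq5(\Lip h)^4$. Hence $\E[\Theta^2|G|^2]\leq4m(\Lip h)^2$ and $\|\mathcal Jh(\xi)\|_{L^2}\leq3\|h\|_1$. Applying this to a difference of translates of $h$, we get $\|\mathcal Jh(\xi)-\mathcal Jh(\xi')\|_{L^2}\leq3\|h\|_2|\xi-\xi'|$. Now take $\widehat\psi(x):=\mathcal J\phi(x+Z^\sigma_{T-T'})$, and define $\widehat F$ by substituting $\mathcal Jf(t,\cdot)$ for $(f^\sigma,\nabla f^\sigma)$ in \eqref{bg}.
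\end{proof}

In particular, $F$ is bounded by $\Lambda$ and is $\Lambda$-Lipschitz in the same sense.

\subsubsection*{Multilevel branching process}

Fix an integer $M\geq16$ and a grid $0=t_0<\cdots<t_J=T'$, and let $\Pi$ be the projection onto $\mathcal B$. We define estimators $V_n(t,x)$ of $v(t,x)$ by induction on the level $n$, starting from $V_0=V_{-1}=0$. Each call to an estimator uses new independent randomness.

\begin{definition}
Let $n\geq1$. The estimator $V_n(T',x)$ is the image under $\Pi$ of the average of $M^n$ independent copies of $\widehat\psi(x)$. For $t\in[t_j,t_{j+1})$, let $h:=t_{j+1}-t_j$.
\begin{itemize}
\item A \emph{branch of level $n$} is a process $(X_s,I_s)_{s\in[t,t_{j+1}]}$ in $\R^d\times\R^{1+d}$, started at $(x,0)$. It carries independent Poisson clocks of rates $M^{n-l}/h$, $l=0,\ldots,n-1$. Between rings, $X$ follows the increments of $Z^\sigma$ and $I$ is constant.
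\item When clock $l$ rings at time $s$, the branch calls two offspring $V_l$ and $V_{l-1}$ at $(s,X_{s-})$, and draws one new copy of $\widehat F$. Then $(X,I)$ jumps by
$$hM^{l-n}\big(\widehat F(s,X_{s-},V_l)-\mathbf 1_{\{l\geq1\}}\widehat F(s,X_{s-},V_{l-1})\big).$$
\item The output of the branch is $\Xi_n:=I_{t_{j+1}}+V_{n-1}(t_{j+1},X_{t_{j+1}})$. We set $\Xi_0:=0$.
\end{itemize}
Finally,
\begin{equation}\label{Vn}
V_n(t,x):=\Pi\Big(\sum_{l=1}^nM^{l-n}\sum_{i=1}^{M^{n-l}}\big(\Xi_l-\Xi_{l-1}\big)^{(i)}\Big),
\end{equation}
where all pairs are independent, and the two branches of a pair share the path of $Z^\sigma$ and nothing else.
\end{definition}

In this tree the offspring move their parent, and no integration by parts weight appears. The two branches of a pair are simulated together, so only forward increments of $Z^\sigma$ are needed. We call \emph{event} a ring, the end of a branch, or a draw of $\widehat\psi$. An event in $V_n$ costs $O(d)$ evaluations and $O(d^2+n)$ operations.

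\begin{theorem}\label{tree}
Let $K_j:=\sup_{t\in[t_j,t_{j+1}]}\Lip v(t,\cdot)$, and suppose that
\begin{equation}\label{grid}
(t_{j+1}-t_j)(1+K_j)\leq\theta:=\frac1{12\Lambda M},\qquad j=0,\ldots,J-1.
\end{equation}
Then
$$\|V_n(0,x)-v(0,x)\|_{L^2}\leq\Lambda(2M)^J\big(2/\sqrt M\big)^n,$$
and the expected number of events in $V_n(0,x)$ is at most $(10M)^n$.
\end{theorem}

\begin{proof}
Let $\varrho:=2/\sqrt M\leq1/2$ and $E_j:=\Lambda(2M)^{J-j}$. Let $e_{n,j}$ be the supremum of $\|V_n(t,x)-v(t,x)\|_{L^2}$ over $t\in[t_j,T']$ and $x\in\R^d$. We prove by induction on $n$ that $e_{n,j}\leq E_j\varrho^n$ for all $j$. This is clear for $n=0$, and for $t=T'$.

Fix $t\in[t_j,t_{j+1})$ and $x$. Consider the exact characteristic driven by the same noise as a given branch,
$$(X^*_s,I^*_s)=(x+Z^\sigma_s-Z^\sigma_t,0)+\int_t^sF\big(r,X^*_r,v(r,X^*_r)\big)\,dr,$$
and put $\Xi^*:=I^*_{t_{j+1}}+v(t_{j+1},X^*_{t_{j+1}})$. We have $|\Xi^*|\leq\Lambda$, and $\E[\Xi^*]=v(t,x)$ by \eqref{system} and It\^o's formula.

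Take a branch of level $m$, $1\leq m\leq n$. Summed over the clocks, the mean jumps telescope. The compensator of the jumps caused by the clocks is therefore $\bar F(s,X_{s-})\,ds$, where
$$\bar F(s,x'):=\E\big[F(s,x',V_{m-1}(s,x'))\big],\qquad|\bar F(s,x')-F(s,x',v(s,x'))|\leq\Lambda E_j\varrho^{m-1}.$$
By Lemma~\ref{oracle} and the induction hypothesis, a jump of clock $l$ has conditional $L^2$ norm at most $hM^{l-m}\cdot2\Lambda E_j\varrho^{l-1}$. The compensated sum of jumps is a martingale with second moment at most
$$h^2\sum_{l=0}^{m-1}M^{l-m}\big(2\Lambda E_j\varrho^{l-1}\big)^2\leq\big(2h\Lambda E_j\varrho^{m-1}\big)^2,$$
since $M\varrho^2=4$. Hence the finite quantity $D:=\sup_s\|(X_s-X^*_s,I_s-I^*_s)\|_{L^2}$ satisfies
$$D\leq h\Lambda(1+K_j)D+3h\Lambda E_j\varrho^{m-1}.$$
By \eqref{grid} this gives $(1+K_j)D\leq6\theta\Lambda E_j\varrho^{m-1}$, and therefore
\begin{equation}\label{branch}
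\|\Xi_m-\Xi^*\|_{L^2}\leq(1+K_j)D+e_{m-1,j+1}\leq\Big(6\theta\Lambda+\frac1{2M}\Big)E_j\varrho^{m-1}=\frac{E_j}M\varrho^{m-1}.
\end{equation}
The final bound in \eqref{branch} also holds for $m=0$.

The sum in \eqref{Vn} has mean $\E[\Xi_n]$, so its bias is at most $E_j\varrho^{n-1}/M$. The branches of a pair share the same $\Xi^*$, so its variance is at most
$$\sum_{l=1}^nM^{l-n}\big(2E_j\varrho^{l-2}/M\big)^2\leq\big(3E_j\varrho^{n-2}/M\big)^2.$$
Since $\Pi$ is a contraction fixing $v(t,x)$, the error is at most $4E_j\varrho^{n-2}/M=E_j\varrho^n$. This completes the induction.

Let $Q:=10M$, and let $c_n$ be the supremum over $(t,x)$ of the expected number of events in $V_n(t,x)$. Suppose that $1+c_l\leq Q^l$ for $0\leq l<n$, which is true for $l=0$. For a branch of level $m\leq n$, the expected number of events is at most
$$\sum_{l=0}^{m-1}M^{m-l}(1+c_l+c_{l-1})+1+c_{m-1}\leq3\sum_{l=0}^{m-1}M^{m-l}Q^l\leq Q^m/3.$$
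Thus $c_n\leq\max\big(M^n,\frac23\sum_{l=1}^nM^{n-l}Q^l\big)\leq\frac{20}{27}Q^n$, and $1+c_n\leq Q^n$.
\end{proof}

\section{Dimension-free regularity}\label{s3}

To apply Theorem~\ref{tree} we need a grid satisfying \eqref{grid} with few points. The next estimate provides it, with no smallness assumption on the drift.

\begin{prop}\label{reg}
Assume \eqref{kappa}. Let $v$ be a classical solution of \eqref{system} with bounded derivatives, such that $|v|\leq R$, and let $b$ and $g$ be $\Lambda$-Lipschitz in $(x,w)$.
\begin{enumerate}[i)]
\item There are $C_0,C_1$, depending only on $\eta,R,\Lambda$, such that
$$\Lip v(t,\cdot)\leq C_0+\frac{C_1}{T-t},\qquad t\in[0,T).$$
If $\kappa_*=\infty$, then $C_1$ can be taken arbitrarily small at the expense of $C_0$.
\item The same bound holds with $C_1=0$ if $C_0$ may also depend on an upper bound for $\Lip v(T,\cdot)$.
\end{enumerate}
\end{prop}

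\begin{proof}
Choose $\kappa\in(0,\kappa_*)$ and $\lambda_0$ such that $\eta(\lambda)\geq\kappa\sqrt\lambda$ for $\lambda\geq\lambda_0$. We use $\tau=T-t$ as the time variable, and let
$$\omega(\tau,r):=a\log(1+\Gamma(\tau)r),\qquad\ell_0:=2R/a,$$
where $\Gamma(\tau):=\Gamma_0+\Gamma_1/\tau$ in case i), and $\Gamma(\tau):=\Gamma_0$ in case ii). The positive constants $a,\Gamma_0,\Gamma_1$ are chosen below. Primes on $\omega$ denote derivatives in $r$. It suffices to prove that
$$m(\tau):=\sup_{x,x',\,|e|=1}\big(e\cdot(v(x)-v(x'))-\omega(\tau,|x-x'|)\big)$$
vanishes, as this gives $\Lip v\leq a\Gamma$. Since $\omega\geq\min(2R,ae^{-\ell_0}\Gamma r)$, we have $m=0$ for small $\tau$ in case i). In case ii) we have $m(0)=0$ if $\Gamma_0$ is large.

Suppose that $m(\tau)>0$ is attained at $(x,x',e)$, and put $V:=e\cdot v$ and $r:=|x-x'|>0$. Then $\ell:=\omega/a$ belongs to $(0,\ell_0]$, and
$$\omega'=a\Gamma e^{-\ell},\qquad|\omega''|=a\Gamma^2e^{-2\ell},\qquad\Omega:=\omega-r\omega'=a(\ell-1+e^{-\ell})\geq\frac{a\ell^2}{2+\ell}.$$

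\emph{Dissipation.} Couple Brownian motions started at $x$ and $x'$ by reflection until they meet. Their distance $R_s$ is the martingale $r+2\beta_s$ stopped at $0$, where $\beta$ is a real Brownian motion. Let
$$D(\rho):=\omega(r)+\omega'(r)(\rho-r)-\omega(\rho)\geq0.$$
By the definition of $m$,
$$\big(\E[V(x+B_s)]-V(x)\big)-\big(\E[V(x'+B_s)]-V(x')\big)\leq\E[\omega(R_s)]-\omega(r)=-\E[D(R_s)].$$
We have $D(0)=\Omega$. Since $|\omega''|$ decreases, we also have $D(\rho)\geq|\omega''(r)|(r-\rho)^2/2$ for $\rho\leq r$. The event $\{\beta_s\leq-\sqrt s\}$ has probability larger than $1/7$, and on it either $R_s=0$ or $R_s\leq r-2\sqrt s$. Hence
$$\E[D(R_s)]\geq\tfrac17\min(\Omega,s|\omega''|)\geq\tfrac17\,\Omega\big(1-e^{-s|\omega''|/\Omega}\big).$$
We integrate this against $\nu$ in \eqref{gen}. For the Laplacian terms we divide by $s$ and let $s\to0$. If $\Gamma_0^2e^{-2\ell_0}/\ell_0\geq\lambda_0$, then $|\omega''|/\Omega\geq\lambda_0$, and we obtain
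\begin{equation}\label{diss}
A^\sigma V(x)-A^\sigma V(x')\leq-\frac\Omega7\,\eta\Big(\frac{|\omega''|}\Omega\Big)\leq-\frac\kappa7\sqrt{\Omega|\omega''|}\leq-3\kappa_1\ell\omega',
\end{equation}
where $\kappa_1:=\kappa/(21\sqrt{2+\ell_0})$.

\emph{Remaining terms.} At the maximum, $\nabla V(x)=\nabla V(x')$ has norm $\omega'$, and $|v(x)-v(x')|=\omega+m$. The terms in $b$ and $g$ thus contribute at most $\Lambda(r+\omega+m)(\omega'+1)$. As $r\leq\ell e^{\ell_0}/\Gamma$,
$$\Lambda(r+\omega)(\omega'+1)\leq\Lambda a\Big(1+\frac{e^{\ell_0}}{a\Gamma_0}\Big)^2\ell\omega'.$$
In case i) we also have $-\partial_\tau\omega=r\omega'|\partial_\tau\Gamma|/\Gamma\leq(e^{\ell_0}/\Gamma_1)\,\ell\omega'$, and in case ii) this term is absent.

Choose $a$ so that $\Lambda a\leq\kappa_1$. This is possible because $a\sqrt{2+2R/a}\to0$ as $a\to0$. Then take $\Gamma_1:=e^{\ell_0}/\kappa_1$, and $\Gamma_0$ so large that the squared factor above is at most $2$. The terms not containing $m$ are now absorbed by \eqref{diss}, so that $m'\leq\Lambda(1+a\Gamma)m$. Gronwall's lemma gives $m\equiv0$.

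If $\kappa_*=\infty$, we can fix $a=1$ and take $\kappa$ arbitrarily large, which makes $C_1=a\Gamma_1$ arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Choose $M$ so large that
$$q_0:=\frac{\log(10M)}{\log(\sqrt M/2)}<2+\delta/2.$$
Take the smallest $n$ for which the error bound in Theorem~\ref{tree} is at most $\eps$. The expected number of events is then at most $C\big((2M)^J/\eps\big)^{q_0}$.

If $k\geq2$, then $\Lip v(T,\cdot)\leq2L$. By Proposition~\ref{reg}-ii), \eqref{grid} holds on a uniform grid with $J$ independent of $d$ and $\eps$.

If $k=1$, we use the union of a grid of mesh at most $\theta/(2+2C_0)$ and of the points $T-\eps(1+\theta/(2C_1))^i$, $i\geq0$, which lie in $[0,T']$. By Proposition~\ref{reg}-i), \eqref{grid} holds, and
$$(2M)^J\leq C\eps^{-\beta},\qquad\beta:=\frac{\log(2M)}{\log(1+\theta/(2C_1))}.$$
When $\kappa_*=\infty$, we can make $\beta$ arbitrarily small through the choice of $C_1$.

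In all cases $n=O(1+\log(1/\eps))$, so the extra $O(n)$ operations per event are absorbed by a small increase of the exponent. By \eqref{bias}, the first component of $V_n(0,0)$ approximates $u(0,0)$ with error $C\eps$, and it remains to rescale $\eps$.
\end{proof}

\begin{remark}\label{small}
\rm Let $k\geq2$ and let $\eta$ be arbitrary. Differentiating \eqref{system} shows that $m(\tau)=\Lip v$ satisfies $m'\leq\Lambda_0(1+m)^2$, where the Lipschitz constant $\Lambda_0$ of $F$ is $O(L)$ as $L\to0$. Thus $m$ stays bounded if $L$ is small for the given $T$, or if $T$ is small for the given $L$. In these cases the conclusion of Theorem~\ref{upper} holds without \eqref{kappa}.
\end{remark}

\section{Intractability for Lipschitz terminal conditions}\label{s4}

Both lower bounds rest on the following standard principle.

\begin{lemma}\label{hide}
Consider fixed data with solution $u_0$ and random data with solution $u_1$, all satisfying ($A_k$). Suppose that $u_1(0,0)\geq u_0(0,0)+9\eps$ almost surely. Suppose also that each fixed evaluation gives different results for the two sets of data with probability at most $2^{-m}$. Then $\mathcal N_k(\eps,d)\geq2^{m-1}$.
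\end{lemma}

\begin{proof}
Run an algorithm of error $\eps$ on both sets of data, with the same internal randomness. By Chebyshev's inequality, the outputs differ with probability at least $7/8$. They can differ only if one of the evaluations requested in the run on the fixed data distinguishes the two sets of data. That run is independent of the random data, so this has probability at most $2^{-m}$ times its expected number of evaluations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}-i)]
We use data depending on $m$ coordinates only, so we may assume that $d=m$. Let $f=f(z)\geq0$ be a smooth radial function equal to $\mu|z|^2/2$ for $|z|\leq1$, with $\|f\|_2\leq L$, where $\mu>0$ does not depend on $m$. For $\phi=0$ the solution is $u_0=0$.

Put $\ell:=\min(L,1)$ and $r:=72\eps/\ell$, so that $r\leq1$ for $c$ small. Let $\mathcal P\subset\R^m$ be maximal among the $4r\mathbb Z^m$-periodic sets whose points are at mutual distance at least $4r$, and shift it by a uniform random vector in the period cube. Every point of $\R^m$ is within $4r$ of $\mathcal P$. Define
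$$\phi(x):=\ell\,\big(r-\operatorname{dist}(x,\mathcal P)\big)_+.$$
The open balls of radius $2r$ centered on $\mathcal P$ are disjoint. Hence $\P(\phi(x)\neq0)\leq2^{-m}$ for each $x$.

Fix the shift, and let $t_*:=64r/(\mu\ell)$, which is at most $T$ for $c$ small. Given $x$, choose $\beta\in\R^m$ such that $x+\beta t_*\in\mathcal P$ and $|\beta|t_*\leq4r$. The regularized solutions have gradient bounded by $1$, and $\mu|z|^2/2\geq\beta\cdot z-|\beta|^2/(2\mu)$. Applying It\^o's formula to them along the path with constant drift $\beta$, and letting $\sigma\to0$, we find
$$u_1(T-t_*,x)\geq\E\big[\phi(x+\beta t_*+Z_{t_*})\big]-\frac{t_*|\beta|^2}{2\mu}\geq\frac{\ell r}2\,\P(|Z_{t_*}|\leq r/2)-\frac{\ell r}8.$$
By \eqref{tail}, $\P(|Z_{t_*}|>r/2)\leq2t_*\eta(m/\eps^2)\leq1/2$ for $c$ small. Thus $u_1(T-t_*,\cdot)\geq\ell r/8=9\eps$ everywhere. Since $f\geq0$, it follows that $u_1(0,0)\geq9\eps$, and Lemma~\ref{hide} applies.
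\end{proof}

\begin{corollary}
Under Assumption~($A_1$), for any $L,T>0$, polynomial tractability holds if $\liminf_{\lambda\to\infty}\eta(\lambda)/\sqrt\lambda>0$, and it fails if $\liminf_{\lambda\to\infty}\eta(\lambda)\sqrt{(\log\lambda)/\lambda}=0$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{upper}. For the second, fix $K>0$, and take $d=m=\lceil K\log_2\lambda\rceil$ and $\eps=\sqrt{m/\lambda}$ along a sequence realizing the lower limit. Then $\eps\eta(m/\eps^2)\to0$. For large $\lambda$ we therefore have $\mathcal N_1(\eps,d)\geq\lambda^K/2$, while $d/\eps\leq\lambda$. As $K$ is arbitrary, the claim follows.
\end{proof}

\subsubsection*{Examples}

The table applies this corollary to Laplace exponents considered by Penent and Privault (2021), with the parameter ranges given there.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
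\hline
$\eta(\lambda)$ & Condition \eqref{PP} & Tractable & Not tractable\\ \hline\hline
$(2\lambda)^{\alpha/2}$ & $\alpha>1$ & $\alpha\geq1$ & $\alpha<1$\\ \hline
$a\lambda^{\beta-\alpha}+b\lambda^\beta$ & $\beta>1/2$ & $\beta\geq1/2$ & $\beta<1/2$\\ \hline
$c\lambda\Gamma(\lambda+\nu)/\Gamma(\lambda+\nu+\mu)$ & $\mu<1/2$ & $\mu\leq1/2$ & $\mu>1/2$\\ \hline
$(\lambda+m^{2/\alpha})^{\alpha/2}-m$ & $\alpha>1$ & $\alpha\geq1$ & $\alpha<1$\\ \hline
$\lambda^{\alpha/2}(\log(1+\lambda))^{\beta/2}$ & $\alpha>1$ & $\alpha\geq1$ & $\alpha<1$\\ \hline
$\lambda^{\alpha/2}(\log(1+\lambda))^{-\beta/2}$ & $\alpha>1$ & $\alpha>1$ & $\alpha<1$\\ \hline
\end{tabular}
\end{center}

\noindent In the last line, the case $\alpha=1$ falls within the logarithmic gap and is not decided here.

\section{Intractability for smooth data}\label{s5}

In this section we prove Theorem~\ref{lower}-ii). We take $A=\Delta_\alpha$ with $\alpha\in(0,1)$, and we may assume $k\geq2$. Constants denoted by $C$ and $c$ depend only on $\alpha$, $k$ and $T$.

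The construction uses the fact that, when $f$ depends only on time and on the gradient, the gradient is a martingale along characteristics. We build a radial solution in the plane whose characteristics return repeatedly to a conical singularity at the origin. At each return, the gradient can be sent to a larger circle by any rule that preserves its mean. We use two such rules, which gives $2^N$ possibilities after $N$ returns, and we place a small smooth reward on one of them.

\subsubsection*{Two estimates}

\begin{lemma}\label{hess}
Let $u$ be a classical solution of $\partial_\tau u=A^\sigma u+\cH(\nabla u)$ with bounded derivatives. Let $\lambda_+(\tau)\geq0$ and $\lambda_-(\tau)\leq0$ be the supremum and the infimum over space of the eigenvalues of $D^2u$.
\begin{enumerate}[a)]
\item If $D^2\cH\geq-\Lambda I$ on the range of $\nabla u$, with $\Lambda\geq0$, then $\lambda_-'\geq-\Lambda\lambda_-^2$.
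\item If $D^2\cH\leq-\mu I$ on the range of $\nabla u$, with $\mu>0$, then $\lambda_+(\tau)\leq1/(\mu\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|e|=1$, the function $w=\partial_e^2u$ satisfies
$$\partial_\tau w=A^\sigma w+\nabla\cH\cdot\nabla w+D^2\cH[D^2u\,e,D^2u\,e].$$
At an extremum over space and over $e$, the vector $e$ is an eigenvector of $D^2u$, and the last term equals $\lambda_\pm^2D^2\cH[e,e]$. This gives a), and also $\lambda_+'\leq-\mu\lambda_+^2$, which implies b).
\end{proof}

The next lemma is the step that fails for $\alpha\geq1$. Its integral condition allows the width $w$ of a profile to shrink to zero at constant speed exactly when $\alpha<1$. We set $\zeta(\rho):=1/(1+\rho^2)$, and we write $\partial_\rho$ for the radial derivative.

\begin{lemma}\label{barrier}
There is $c_0=c_0(\alpha)>0$ with the following property. Let $U$ be a radial classical solution on $[0,\tau_1]\times\R^2$, with bounded derivatives, of
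$$\partial_\tau U=A^\sigma U+H(|\nabla U|),$$
where $H$ is smooth and even, and $|H'(g)|\leq g$ on $[0,2]$. Let $\gamma\in(0,1/8]$, $r\in(0,2]$ and $\mu\in(0,1]$. Let $w:[0,\tau_1]\to[\sigma,1]$ be affine, with $\int_0^{\tau_1}w^{-\alpha}d\tau\leq c_0\gamma^3$. Assume one of the following:
\begin{enumerate}[a)]
\item $H'\geq0$ on $[0,r]$, and $w'=0$;
\item $H'(g)=\mu g$ on $[0,r]$, and $-\mu r/4\leq w'\leq0$;
\item $H'(g)=-\mu g$ on $[0,r]$, and $w'=\mu r$.
\end{enumerate}
If $\partial_\rho U(0,\rho)\geq r\zeta(\rho)\min(1,\rho/w(0))$ for all $\rho$, then
$$\partial_\rho U(\tau,\rho)\geq(1-2\gamma)\,r\,\zeta(\rho)\min(1,\rho/w(\tau)),\qquad\tau\in[0,\tau_1],\quad\rho\geq0.$$
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, concave and nondecreasing, with $\chi(z)=z$ on $[0,1/2]$, $\chi=1-\gamma$ on $[1,\infty)$, and $|\chi^{(j)}|\leq C\gamma^{1-j}$ for $j=1,2,3$. Then
$$(1-\gamma)\min(1,z)\leq\chi(z)\leq\min(1,z).$$
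The function $V(x):=\zeta(|x|)\chi(|x|/w)x_1/|x|$ is odd and bounded by $1$, and $\|D^jV\|_\infty\leq C\gamma^{1-j}w^{-j}$ for $j=1,2,3$. We claim that
\begin{equation}\label{AV}
|A^\sigma V(\rho e_1)|\leq C\gamma^{-2}w^{-\alpha}\,V(\rho e_1),\qquad\rho>0.
\end{equation}
Since $\alpha<1$, we have $\|\Delta_\alpha h\|_\infty\leq C(w^{-\alpha}\|h\|_\infty+w^{1-\alpha}\|\nabla h\|_\infty)$. Together with $\sigma\leq w\leq1$, this shows that $A^\sigma V$ is bounded by $C\gamma^{-2}w^{-\alpha}$ and has Lipschitz constant at most $C\gamma^{-2}w^{-1-\alpha}$. As it vanishes at the origin, \eqref{AV} follows for $\rho\leq2$. Now let $\rho>2$. On the unit ball centered at $\rho e_1$, the function $V$ and its first two derivatives are $O(\rho^{-2})$. Jumps of size larger than $1$ contribute $O(\rho^{-2})$ if they land outside the ball $\{|x|\leq\rho/2\}$, and $O(\rho^{-2-\alpha}(1+\log\rho))$ if they land inside it. This proves \eqref{AV}.

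The radial derivative $g:=\partial_\rho U$ satisfies
$$\partial_\tau g=\big(A^\sigma[g(|x|)x_1/|x|]\big)(\rho e_1)+H'(g)\,\partial_\rho g.$$
With $z:=\rho/w$, consider
$$\bar g:=a(\tau)\zeta(\rho)\chi(z),\qquad a(\tau):=r\exp\Big(-\frac1{c_0\gamma^2}\int_0^\tau w^{-\alpha}\Big)\in[(1-\gamma)r,r].$$
For $z\leq1$ we have $rz/4\leq\bar g\leq rz$. In each of the three cases this gives $H'(\bar g)+zw'\geq0$ wherever $\chi'(z)\neq0$. Moreover $|H'(\bar g)\,a\zeta'\chi|\leq2\bar g$. Using \eqref{AV}, we get
$$\partial_\tau\bar g-aA^\sigma V(\rho e_1)-H'(\bar g)\partial_\rho\bar g\leq\Big(\frac{a'}a+C\gamma^{-2}w^{-\alpha}+2\Big)\bar g-\frac{a\zeta\chi'}w\big(H'(\bar g)+zw'\big)\leq0$$
if $c_0$ is small.

Let $m(\tau):=\inf_{\rho\geq0}(g-\bar g)$, so that $m(0)=0$. Suppose that $m(\tau)<0$ is attained at $\rho$. The function $Q(x):=(g-\bar g)(|x|)\,x_1/|x|$ is odd in $x_1$, and $Q\geq m=Q(\rho e_1)$ on $\{x_1\geq0\}$. By the reflection principle, $\E[Q(\rho e_1+B_s)]$ is unchanged if the path is stopped on $\{x_1=0\}$, so it is at least $m$. Hence $A^\sigma Q(\rho e_1)\geq0$ by \eqref{gen}. The same conclusion holds if the minimizing sequence tends to infinity, because the limit of the translates of $Q$ is then at least $m$ on all of $\R^2$. Finally $\partial_\rho g=\partial_\rho\bar g$ at the minimum, so that
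$$m'\geq\big(H'(g)-H'(\bar g)\big)\partial_\rho\bar g\geq K m$$
for some finite constant $K$. By Gronwall's lemma, $m\equiv0$.
\end{proof}

\subsubsection*{Construction of the data}

Let $N$ be a large integer and $d=2N+4$. In higher dimensions, the additional coordinates are left unused. The nonlinearity will not depend on $u$. We write points of $\R^d$ as $\xi=(x,y)$ with $y=(y_0,\ldots,y_N)$, and gradients as $P=(p,z_0,\ldots,z_N)$, where every block lies in $\R^2$. Set
$$\gamma:=N^{-6},\qquad\mu:=\gamma^k,\qquad s:=(\mu\gamma^4)^{1/(1-\alpha)},\qquad\delta:=(s/N^3)^k,$$
$$r_i:=1+\frac i{4N},\qquad t_i:=\frac{9is}\mu,\qquad t_i':=t_i+\frac{8s}\mu.$$
Note that $s/\mu\leq\gamma^4$, so that $t_{N+1}\to0$ as $N\to\infty$.

Fix $w_0\in(0,\min(1,T/3))$, independent of $N$, such that $2w_0^{1-\alpha}/(1-\alpha)\leq c_0/8^3$. Let $T_*:=t_{N+1}+2w_0<T$, and
$$\phi(\xi):=-\frac3{w_0}(1+|x|^2)^{-1/2},\qquad R_0:=\Lip\phi+1.$$
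We have $\partial_\rho\phi\geq2\zeta(\rho)\min(1,\rho/w_0)$.

For $i=0,\ldots,N$, let $H_i$ be smooth and even, with $H_i(0)=0$ and $H_i'(g)=\mu g\,\vartheta^{(i)}(g)$ for $g\geq0$. Here $\vartheta^{(i)}$ takes values in $[0,1]$, equals $1$ on $[0,(1-3\gamma)r_i]$, vanishes on $[r_i,\infty)$, and has $j$-th derivative $O(\gamma^{-j})$. Define
$$\cH(t,P):=\begin{cases}H_i(|p|),&t\in[t_i,t_i'),\quad i=0,\ldots,N,\\ -\mu|p|^2/2+\mu\,p\cdot z_i,&t\in[t_i',t_{i+1}),\quad i=0,\ldots,N,\\ |p|^2/2,&t\in[t_{N+1},T_*).\end{cases}$$

Next, take fixed smooth functions $\vartheta,\vartheta_0,\vartheta_1$ with values in $[0,1]$, such that:
\begin{itemize}
\item $\vartheta=1$ on $(-\infty,4]$ and $\vartheta=0$ on $[9,\infty)$;
\item $\vartheta_0=1$ on $(-\infty,1/10]$ and $\vartheta_0=0$ on $[1/6,\infty)$;
\item $\vartheta_1=0$ on $(-\infty,1/5]$ and $\vartheta_1=1$ on $[1/4,\infty)$.
\end{itemize}
For $a\in\{0,1\}^N$, and with $\wedge$ denoting the determinant in $\R^2$, set
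$$\Psi_a(y):=\prod_{i=0}^N\vartheta\Big(\frac{|y_i|^2}{s^2}\Big)\prod_{i=1}^N\vartheta_{a_i}\Big(\frac{N(y_{i-1}\wedge y_i)^2}{s^4}\Big).$$
These $2^N$ functions have pairwise disjoint supports. By the Leibniz rule, $\|D^j\Psi_a\|_\infty\leq(CN^2/s)^j$ for $j\leq k$. Thus, for large $N$,
\begin{equation}\label{Psi}
\|\delta\Psi_a\|_k\leq1,\qquad\delta(\Lip\Psi_a)^2\leq1.
\end{equation}
The data are $\phi$ and
$$f_a(t,\xi,P):=\begin{cases}\vartheta(|P|^2/R_0^2)\,\cH(t,P)+\delta\,\Psi_a(y)\,\mathbf 1_{[t_{N+1},t_{N+1}+s)}(t),&t<T_*,\\ -\Delta_\alpha\phi(\xi),&t\geq T_*.\end{cases}$$
We denote by $f_\emptyset$ the same function without the term in $\Psi_a$. As $\mu=\gamma^k$, all these data satisfy ($A_k$) with a constant $L_0$ that does not depend on $N$.

Let $h>0$ be a small parameter, and take $\sigma:=h$. The data do not depend on $h$, and $o(1)$ will denote quantities tending to $0$ with $h$, for fixed $N$. Let $u_a$ and $U$ be the classical solutions on $[0,T_*]$ associated with $A^\sigma$, the terminal value $\phi$, and the nonlinearities $f_a$ and $f_\emptyset$. Extended by $\phi$ on $[T_*,T]$, they converge as $h\to0$ to the corresponding solutions of \eqref{pde}, by Lemma~\ref{basic}-c). By Lemma~\ref{basic}, we have $u_a\geq U$, and both gradients are bounded by $R_0$, so the cut-off in $P$ is inactive.

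By uniqueness, $U$ is a radial function of $x$ alone. On $[t_{N+1},T_*]$ the Hamiltonian involves only $p$, so that
\begin{equation}\label{Wa}
u_a(t_{N+1},\xi)=U(t_{N+1},x)+\delta W_a(y),\qquad W_a(y):=\int_0^s\E[\Psi_a(y+Z^\sigma_t)]\,dt.
\end{equation}
On that interval the Hamiltonian is also convex, so $D^2U(t_{N+1})\geq-\|\phi\|_2I$ by Lemma~\ref{hess}-a). Let $\Lambda=O(1)$ bound $|D^2\cH|$. Since $t_{N+1}$ is small, the same lemma gives
\begin{equation}\label{semi}
D^2U\geq-K_1I\quad\text{and}\quad D^2u_a\geq-K_1I\quad\text{on }[0,t_{N+1}],\qquad K_1:=\|\phi\|_2+2.
\end{equation}

\subsubsection*{The radial solution and its characteristics}

\begin{lemma}\label{profile}
For $N$ large and $h$ small we have
\begin{equation}\label{P1}
\partial_\rho U(t_i,\rho)\geq(1-5\gamma)r_i\,\zeta(\rho)\min(1,\rho/h),\qquad0\leq i\leq N+1,
\end{equation}
and, for $0\leq i\leq N$,
\begin{align}
\partial_\rho U(t_{i+1}-h,\rho)&\geq(1-7\gamma)r_{i+1}\,\zeta(\rho),&&\rho\geq3h,\label{P2}\\
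\partial_\rho U(t,\rho)&\geq r_i,&&t\in[t_i,t_i'],\quad(1+7\gamma)r_is\leq\rho\leq3s,\label{P3}\\
\|D^2U(t)\|_\infty&\leq\frac1{\mu(t_{i+1}-t)},&&t\in[t_i',t_{i+1}).\label{P4}
\end{align}
\end{lemma}

\begin{proof}
On $[t_{N+1},T_*]$, apply Lemma~\ref{barrier}-b) with the parameters $(\gamma,r,\mu)$ equal to $(1/8,2,1)$, and with $w$ decreasing from $w_0$ to $h$. This gives \eqref{P1} for $i=N+1$, because $r_{N+1}\leq3/2$.

We continue by downward induction. In each of the next three applications of Lemma~\ref{barrier}, we have $\int w^{-\alpha}\leq Cs^{1-\alpha}/\mu=C\gamma^4\leq c_0\gamma^3$. Suppose that \eqref{P1} holds at $t_{i+1}$, and let $\tilde r:=(1-5\gamma)r_{i+1}$.

On $[t_i',t_{i+1}]$, use case c) with $r=\tilde r$ and $w(\tau)=h+\mu\tilde r\tau$. At $\tau=h$ we get \eqref{P2}. At $\tau=s/\mu$ we get, for small $h$,
$$\partial_\rho U(t_i',\rho)\geq(1-3\gamma)\,\zeta(\rho)\min(\tilde r,\rho/s).$$

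On $[t_i,t_i']$, case a) with $r=(1-3\gamma)\tilde r$ and $w=\tilde rs$ shows that
$$\partial_\rho U\geq(1-5\gamma)\,\zeta(\rho)\min(\tilde r,\rho/s).$$
This implies \eqref{P3}, because $\zeta(3s)\geq1-\gamma$, $\tilde r\geq(1+7\gamma)r_i$ and $(1-6\gamma)(1+7\gamma)\geq1$.

On the same interval, case b) applies with $r=(1-3\gamma)r_i$ and with $w$ decreasing from $r_is$ to $h$, since then $-w'\leq\mu r_i/8\leq\mu r/4$. This gives \eqref{P1} at $t_i$.

Finally, \eqref{P4} follows from Lemma~\ref{hess}-b) in the plane and from \eqref{semi}, since $K_1\leq1/s$.
\end{proof}

The characteristics $\xi_t=(X_t,Y_t)$ of $U$ solve
\begin{equation}\label{char}
d\xi_t=\nabla\cH\big(t,\nabla U(t,\xi_t)\big)\,dt+dZ^\sigma_t,
\end{equation}
and they have the generator $\mathcal L:=\partial_t+A^\sigma+\nabla\cH(t,\nabla U)\cdot\nabla$. Differentiating the equation of $U$ gives $\mathcal L\nabla U=0$. Hence $p_t:=\nabla_xU(t,X_t)$ is a martingale, bounded by $R_0$. On $[t_i,t_i')$, only $X$ has a drift, and this drift vanishes where $|\nabla U|\geq r_i$. On $[t_i',t_{i+1})$, the drift of $X$ is $-\mu p_t$, the drift of the $i$-th block of $Y$ is $\mu p_t$, and the other blocks have none. Put $\rho_i:=\partial_\rho U(t_i,h)$.

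\begin{lemma}\label{step}
Let $0\leq i\leq N$, and start \eqref{char} at time $t_i$ from a point with $|X_{t_i}|=h$. For $N$ large and $h$ small, we have $|\rho_i-r_i|\leq C\gamma$. Moreover, with probability at least $1-CN^{-2}$,
\begin{equation}\label{good}
\sup_{t_i\leq t\leq t_{i+1}-h}|Z^\sigma_t-Z^\sigma_{t_i}|\leq\gamma s\qquad\text{and}\qquad\sup_{t_i\leq t\leq t_{i+1}-h}|p_t-p_{t_i}|\leq N^{-2}.
\end{equation}
On this event, $|X_{t_{i+1}-h}|<3h$ and $0<|p_{t_{i+1}-h}|<\rho_{i+1}$.
\end{lemma}

\begin{proof}
By L\'evy's maximal inequality and \eqref{tail}, the first bound in \eqref{good} fails with probability at most
\begin{equation}\label{noise}
C\frac s\mu\Big(\frac{\sqrt d}{\gamma s}\Big)^\alpha+o(1)\leq C\sqrt d\,\gamma^3+o(1)\leq\gamma.
\end{equation}
Suppose that it holds. Subtracting the noise increment from $X$ gives a continuous path that starts on the circle of radius $h$. By \eqref{P3}, during $[t_i,t_i']$ this path has zero velocity whenever its norm lies between $(1+7\gamma)r_is+\gamma s$ and $3s-\gamma s$. It cannot cross this annulus, so that $|X_{t_i'}|\leq(r_i+C\gamma)s$. Since $\nabla U(t_i',0)=0$, \eqref{P4} then gives $|p_{t_i'}|\leq r_i+C\gamma$. Together with \eqref{noise}, this yields $\E[|p_{t_i'}|^2]\leq r_i^2+C\gamma$.

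For $t=t_{i+1}-\tau\geq t_i'$, \eqref{P4} bounds the rate of growth of the predictable quadratic variation of $p$ by
$$C\int_{\R^2}\min\Big(1,\frac{|z|}{\mu\tau}\Big)^2\frac{dz}{|z|^{2+\alpha}}+\frac{2\sigma^2}{(\mu\tau)^2}\leq\frac C{(\mu\tau)^\alpha}+\frac{2h^2}{(\mu\tau)^2}.$$
The integral of this bound over $\tau\in[h,s/\mu]$ is at most $C\gamma^4+o(1)$. Consequently,
$$\rho_i^2=|p_{t_i}|^2\leq\E[|p_{t_{i+1}-h}|^2]\leq r_i^2+C\gamma.$$
On the other hand, $\rho_i\geq(1-6\gamma)r_i$ by \eqref{P1}. Hence $|\rho_i-r_i|\leq C\gamma$ and $\E[|p_{t_{i+1}-h}-p_{t_i}|^2]\leq C\gamma$. By Doob's inequality, the second bound in \eqref{good} fails with probability at most $C\gamma N^4=CN^{-2}$.

On the event \eqref{good}, we have $\big||p_{t_{i+1}-h}|-r_i\big|\leq2N^{-2}$. We also have $|X_{t_{i+1}-h}|\leq Cs$, because the drift on $[t_i',t_{i+1})$ is at most $\mu R_0$. Now
$$r_i+2N^{-2}<(1-8\gamma)r_{i+1}\leq\rho_{i+1},\qquad\zeta(Cs)\geq1-\gamma,$$
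so \eqref{P2} forces $|X_{t_{i+1}-h}|<3h$.
\end{proof}

\subsubsection*{Splitting the gradient}

Let $K(t)$ solve $K'=-\Lambda K^2$ with $K(t_{N+1})=K_1+1$. For large $N$, it is finite and decreasing on $[0,t_{N+1}]$. Define
\begin{align*}
\Phi(t,\xi,q)&:=u_a(t,\xi+q)-U(t,\xi)-\nabla U(t,\xi)\cdot q+K(t)|q|^2/2,\\
G(t,\xi)&:=\min_{q\in\R^d}\Phi(t,\xi,q).
\end{align*}
The next lemma shows that $G$ is a supermartingale along characteristics, and that this is nearly preserved by small displacements which keep the mean of the gradient unchanged.

\begin{lemma}\label{super}
On $[0,t_{N+1}]$ we have the following.
\begin{enumerate}[a)]
\item $0\leq G\leq u_a-U$, and $G(t_{N+1},\xi)\geq\delta W_a(y)-\delta s^2/2$.
\item $G(t,\xi_t)$ is a supermartingale along \eqref{char}.
\item Let $\xi'$ be a random point with $|\xi'-\xi|\leq4h$ and $\E[\nabla U(t+h,\xi')]=\nabla U(t,\xi)$. Then $G(t,\xi)\geq\E[G(t+h,\xi')]-o(1)$, uniformly in $t$, $\xi$ and the law of $\xi'$.
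\end{enumerate}
\end{lemma}

\begin{proof}
a) The lower bound follows from $u_a\geq U$ and \eqref{semi}. The upper bound follows by taking $q=0$. By \eqref{Wa} and \eqref{semi},
$$\Phi(t_{N+1},\xi,q)\geq\delta W_a(y)-\delta s\Lip(\Psi_a)|q|+|q|^2/2.$$
We minimize over $q$ and use \eqref{Psi}.

b) By \eqref{semi}, $\Phi$ is uniformly convex in $q$. The implicit function theorem shows that $G$ is smooth in $\xi$ and piecewise $C^1$ in $t$, with bounded derivatives. Fix $(t,\xi)$, let $q$ be the minimizer, and put $P:=\nabla U(t,\xi)$. Then $\nabla u_a(t,\xi+q)=P-Kq$. The function $G-\Phi(\cdot,\cdot,q)$ has a global maximum at $(t,\xi)$, so $\mathcal LG\leq\mathcal L\Phi(\cdot,\cdot,q)$ there. On $[0,t_{N+1})$ the functions $u_a$ and $U$ solve the same translation invariant equation, and $\mathcal L\nabla U=0$. Therefore
\begin{align*}
\mathcal L\Phi(\cdot,\cdot,q)&=-\cH(P-Kq)+\nabla\cH(P)\cdot(P-Kq)+\cH(P)-\nabla\cH(P)\cdot P+K'|q|^2/2\\
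&\leq(\Lambda K^2+K')|q|^2/2=0.
\end{align*}
It\^o's formula concludes.

c) The functions $u_a$ and $U$ are bounded, and Lipschitz in space, uniformly in $h$. By Duhamel's formula, they change over a time $h$ by at most $Ch+C\,\E[\min(1,|Z^\sigma_h|)]=o(1)$. Let $q$ be the minimizer at $(t,\xi)$. The terms linear in $q$ have the same mean, and $K(t+h)\leq K(t)$. Hence
$$\E[G(t+h,\xi')]\leq\E[\Phi(t+h,\xi',q)]\leq\Phi(t,\xi,q)+o(1)=G(t,\xi)+o(1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}-ii)]
Fix $a\in\{0,1\}^N$ and put $a_{N+1}:=0$. We construct a process started from $\xi_0=(he_1,0)$. For $i=0,\ldots,N$, it follows \eqref{char} on $[t_i,t_{i+1}-h]$, and it is discarded if \eqref{good} fails. Otherwise, Lemma~\ref{step} shows that $p^-:=p_{t_{i+1}-h}$ is nonzero and lies strictly inside the circle of radius $\rho_{i+1}$. We select a chord of this circle through $p^-$:
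\begin{itemize}
\item the diameter, if $a_{i+1}=0$;
\item the chord perpendicular to $p^-$, if $a_{i+1}=1$.
\end{itemize}
Let $p^+$ be a random endpoint of the chord, with conditional mean $p^-$. The process restarts at time $t_{i+1}$ from
$$X_{t_{i+1}}:=h\,p^+/\rho_{i+1},\qquad Y_{t_{i+1}}:=Y_{t_{i+1}-h}.$$
By radial symmetry, $p_{t_{i+1}}=p^+$. The displacement is at most $4h$, so Lemma~\ref{super}-c) applies. Since $|X_{t_{i+1}}|=h$, Lemma~\ref{step} applies to the next interval.

The event $\mathcal E$ that the process is never discarded has probability at least $1-C/N$. Chaining the three parts of Lemma~\ref{super}, we obtain
\begin{equation}\label{chain}
(u_a-U)(0,\xi_0)\geq\E\big[\mathbf 1_{\mathcal E}\,G(t_{N+1},\xi_{t_{N+1}})\big]-o(1)\geq\delta\,\E\big[\mathbf 1_{\mathcal E}\,W_a(Y_{t_{N+1}})\big]-\frac{\delta s^2}2-o(1).
\end{equation}

We now show that on $\mathcal E$ the process reaches the reward. Let $y$ be any point within $\gamma s$ of $Y_{t_{N+1}}$. The $i$-th block of $Y$ has received the drift $\mu p_t$ during a time $s/\mu-h$, and a total noise of at most $(N+1)\gamma s$. By \eqref{good}, for small $h$,
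$$y_i/s=p_{t_i}+O(N^{-2}),\qquad i=0,\ldots,N.$$
In particular $|y_i|\leq2s$. Let $1\leq i\leq N$, and let $p^-$ and $p^+$ be the gradients before and after the splitting at $t_i$. Then $y_{i-1}/s=p^-+O(N^{-2})$ and $y_i/s=p^++O(N^{-2})$.
\begin{itemize}
\item If $a_i=0$, then $p^-\wedge p^+=0$, and $N(y_{i-1}\wedge y_i)^2/s^4=O(N^{-3})$.
\item If $a_i=1$, then $(p^-\wedge p^+)^2=|p^-|^2(\rho_i^2-|p^-|^2)$. Here $|p^-|=r_{i-1}+O(N^{-2})$, $\rho_i=r_i+O(\gamma)$ and $r_i^2-r_{i-1}^2\geq1/(2N)$. Hence $N(y_{i-1}\wedge y_i)^2/s^4\geq1/2-O(1/N)$.
\end{itemize}
For large $N$ we conclude that $\Psi_a(y)=1$. As in \eqref{noise}, we have $\P(|Z^\sigma_t|>\gamma s)\leq\gamma$ for $t\leq s$. Thus $W_a(Y_{t_{N+1}})\geq s/2$ on $\mathcal E$.

Letting $h\to0$ in \eqref{chain}, we find that for every $a$, the solution of \eqref{pde} with nonlinearity $f_a$ exceeds the solution with nonlinearity $f_\emptyset$ by at least $\delta s/4$ at $(0,0)$.

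Choose $a$ uniformly at random. Since the supports of the $\Psi_a$ are disjoint, a fixed evaluation distinguishes $f_a$ from $f_\emptyset$ with probability at most $2^{-N}$. Moreover $\delta s/36\geq N^{-C}$. By Lemma~\ref{hide}, for all large $N$ and all $L\geq L_0$,
$$\mathcal N_k(\eps,d)\geq2^{N-1}\qquad\text{whenever}\qquad d\geq2N+4\quad\text{and}\quad\eps\leq N^{-C}.$$
Taking the largest such $N$ completes the proof.
\end{proof}

\subsubsection*{Remaining questions}

Assumption~($A_k$) requires no smoothness in time, and the nonlinearities of this section switch $O(d)$ times. We have not shown that Theorem~\ref{lower}-ii) persists for time-independent data. At the critical order $\alpha=1$, we also leave open whether the exponent $2+\delta$ can be reached for merely Lipschitz terminal conditions, and whether tractability holds for merely Lipschitz nonlinearities.

\end{document}
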